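\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage[left=1.28in,top=.8in,right=1.28in,bottom=.8in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\XX}{\mathscr{X}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}

\title[The image of the Rost invariant]
{The image of the Rost invariant over function fields of $p$-adic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the function field of a curve over a $p$-adic field and $G$ an absolutely simple simply connected
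group over $F$ which is classical or strongly inner. Under a tameness assumption on $p$, we prove that a class in
$H^3(F,\Q/\Z(2))$ is the Rost invariant of a $G$-torsor if it is so over the completions of $F$.
We deduce that every element of $H^3(F,\mu_n^{\otimes 2})$ is a symbol, for every $n$ coprime to $p$.
For split $G$ we describe the image explicitly, and we show that the Rost invariant of a torsor determines its least splitting degree
and the Tits index of the twisted group. In particular, if $p>7$, then every group of type $E_8$ over $F$ is split by a cyclic
extension of degree dividing $60$, and $60$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an absolutely simple simply connected linear algebraic group over a field $F$. The Rost invariant
$$R_G : H^1(F,G) \to H^3(F,\Q/\Z(2))$$
attaches a class of degree three to each $G$-torsor. To classify torsors by these classes one has to know when two torsors
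have the same invariant, and also which classes are invariants of torsors. This paper is about the second problem, for
$F$ the function field of a curve over a $p$-adic field.

Much is known about the first problem for such a field. Away from small primes $p$, the kernel of $R_G$ is trivial for quasisplit groups
(\cite[\S 5]{CTPS}), and $R_G$ is injective for classical groups (\cite{Preeti}, \cite{PPS}, \cite{PS24}).

Let $G = SL_1(A)$. The image of $R_G$ then consists of the classes $[A]\cdot(f)$ with $f \in F^*$. Suppose that $A$ is a symbol
algebra of prime degree $\ell \neq p$ and that $F$ contains the $\ell$-th roots of unity. Parimala and Suresh
(\cite[\S 3]{PS10}) proved a local-global principle for divisibility by $[A]$ and deduced that every element of
$H^3(F,\Z/\ell\Z)$ is a symbol. We prove such a principle for the image of the Rost invariant of all classical groups, and of all groups of
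type $G_2$, $F_4$ and $E_8$.

We say that $G$ is {\it tame} if $p$ does not divide the order of the automorphism group of its absolute root system, or if
$G = SL_1(A)$ with $\deg(A)$ coprime to $p$. We say that $G$ is {\it strongly inner} if it is the twist of a split simply connected
group $G_0$ by a $G_0$-torsor. Groups of type $G_2$, $F_4$ and $E_8$ are strongly inner. Trialitarian groups are not counted as
classical. For a field $E$ of characteristic zero, $H^3(E)$ denotes the prime to $p$ part of $H^3(E,\Q/\Z(2))$. The Rost
invariant of a tame group takes its values there (cf. \S\ref{finite}). Let $\Omega$ be the set of divisorial discrete valuations of $F$.

Our main result is the following.

\begin{theorem} (\ref{main})
Let $F$ be the function field of a curve over a $p$-adic field and $G$ a tame absolutely simple simply connected group over $F$
which is classical or strongly inner. Then $\alpha \in H^3(F)$ is the Rost invariant of a $G$-torsor over $F$ if and only if
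$\alpha$ is the Rost invariant of a $G$-torsor over $F_\nu$ for all $\nu \in \Omega$.
\end{theorem}

For classical groups, this and the injectivity theorem of \cite{PS24} identify $H^1(F,G)$ with a subset of $H^3(F)$ defined by local
conditions (\ref{bijection}). For $G = SL_1(A)$ we get a local-global principle for divisibility by an arbitrary Brauer class of order
coprime to $p$. It has the following consequence, in which $n$ need not be prime and no roots of unity are required.

\begin{theorem} (\ref{symbols})
Let $n$ be coprime to $p$. Every element of $H^3(F,\mu_n^{\otimes 2})$ is of the form $\chi\cdot(f)\cdot(g)$ with
$\chi \in H^1(F,\Z/n\Z)$ and $f,g \in F^*$.
\end{theorem}

For split groups the local conditions are explicit. Let $d(G)$ be given by the following table, where
$n \geq 3$ in type $B_n$ and $n \geq 4$ in type $D_n$.
$$
\begin{array}{c|ccccc}
G & A_n,\ C_n & B_n,\ D_n,\ G_2 & F_4,\ E_6 & E_7 & E_8 \\ \hline
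d(G) & 1 & 2 & 3 & 4 & 6
\end{array}
$$
For $\alpha \in H^3(F)$, let $m(\alpha)$ be the largest of the orders of the classes $\alpha_{F_\nu}$, $\nu \in \Omega$.

\begin{theorem} (\ref{image-split}, \ref{degree}, \ref{index})
Let $G$ be a split simple simply connected group. Suppose that $p$ does not divide the order of the automorphism group of its root system.\\
i) The image of $R_G$ is $\{\alpha \in H^3(F) \mid m(\alpha) \leq d(G)\}$.\\
ii) A $G$-torsor whose Rost invariant has order $e$ is split by a cyclic extension of degree $e$. The integers $e$ which occur are
the divisors of ${\rm lcm}(1,\dots,d(G))$.\\
iii) The Tits index of the twist of $G$ by a torsor $\xi$ depends only on $m(R_G(\xi))$.
\end{theorem}

The degrees of splitting fields of simple groups were studied by Tits (\cite{Tits}). The generic group of type $E_8$ can only
be split in degrees divisible by $2880$ (\cite{Totaro}). Over $F$, with $p>7$, the theorem gives the exact bound $60$. It also shows that the anisotropic
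kernel of a group of type $E_8$ is trivial or of type $D_4$, $E_6$, $E_7$, $E_8$, according as $m(\alpha)$ is $1$, $2$, $3$, $4$ or at least $5$.

We do not treat the primes $p$ for which $G$ is not tame. For trialitarian groups, and for groups of type $E_6$ and $E_7$ which are not
strongly inner, we only reduce the local-global principle to the injectivity of $R_G$ over two dimensional local fields (\ref{gluing}).

The proof builds the torsor by the patching method of Harbater, Hartmann and Krashen (\cite{HHK15}). The pieces can be glued because the
Rost invariant is injective over the overlaps, and Kato's Hasse principle identifies the invariant of the glued torsor.

The paper is arranged as follows. The results we quote are stated in \S\ref{prelims}. In \S\ref{finite} we reduce torsors to a finite
subgroup of order coprime to $p$. In \S\ref{twodim} we use this to extend torsors from a branch to a closed point of a model,
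and to get injectivity over the branches for classical groups. In \S\ref{complete} we classify torsors under split groups over
the relevant complete discretely valued fields. The local-global principle is proved in \S\ref{lgp}. The applications to symbols and
to split groups are in \S\ref{sec-symbols} and \S\ref{sec-split}.

\section{Preliminaries}
\label{prelims}

Throughout, $K$ is a finite extension of $\Q_p$ with valuation ring $R$ and parameter $\pi$, $X$ is a smooth projective
geometrically integral curve over $K$, and $F = K(X)$. We write $\Br'(k)$ for the prime to $p$ part of the Brauer group of a field $k$.
For $n$ coprime to $p$ and $E$ of characteristic zero, $H^3(E,\mu_n^{\otimes 2})$ is the $n$-torsion subgroup of $H^3(E)$ (\cite{MS}).

Let $L$ be a complete discretely valued field of characteristic zero. Suppose that its residue field $k$ is a $p$-adic field, or a local or
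global field of characteristic $p$. Since ${\rm cd}_\ell(k) \leq 2$ for all $\ell \neq p$, the residue map
\begin{equation}
\label{residue}
\partial : H^3(L) \to \Br'(k)
\end{equation}
is an isomorphism. This applies to $F_\nu$ for all $\nu \in \Omega$.

We use the following properties of the Rost invariant (\cite[\S 31.B]{KMRT}, \cite{Gille}, \cite{Merkurjev}).
\begin{itemize}
\item[(R1)] Let $\eta$ be a $G$-torsor and ${}^\eta G$ the twisted group. Under the twisting bijection
$H^1(E,{}^\eta G) \simeq H^1(E,G)$, we have $R_G = R_{{}^\eta G} + R_G(\eta)$.
\item[(R2)] A homomorphism $G' \to G$ multiplies Rost invariants by an integer which is unchanged by field extensions. This integer is $1$ if the homomorphism
takes a long root subgroup isomorphically to a long root subgroup.
\item[(R3)] For $G = SL_1(A)$ we have $H^1(E,G) = E^*/\Nrd(A^*)$ and $R_G(f) = [A]\cdot(f)$, up to a sign.
\item[(R4)] If $G$ extends to a semisimple group scheme over a discrete valuation ring and $\xi$ extends to a torsor over that ring,
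then $R_G(\xi)$ is unramified (\cite[Th\'eor\`eme 2]{Gille}).
\end{itemize}

Let $\XX$ be a regular projective model of $X$ over $R$. For a point $x$ of the special fibre, let $\hat R_x$ be the
completion of the local ring at $x$ and $F_x$ its field of fractions. Let $U$ be a nonempty affine open subset of a component of the special
fibre which meets no other component. Let $\hat R_U$ be the $\pi$-adic completion of the ring of functions in $F$ regular along $U$ and $F_U$ its field of fractions.
If $\eta$ is the generic point of $U$, then the union of the rings $\hat R_U$, as $U$ shrinks, is a henselian discrete valuation ring with
completion $\hat R_\eta$ (\cite[Lemma 3.2.1]{HHK14}). A {\it branch} at a closed point $P$ is a height one prime $\wp$ of $\hat R_P$
containing $\pi$. The completion of $F_P$ at $\wp$ is denoted by $F_\wp$. Its residue field is a local field of characteristic $p$.
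If $\wp$ lies on the closure of $U$, then $F_U \subset F_\eta \subset F_\wp$.

\begin{theorem} (\cite[Theorem 3.5]{HHK15})
\label{patching}
Let $\PP$ be a finite set of closed points of $\XX$ which meets every component of the special fibre and contains the singular points
of the reduced special fibre. Let $U$ run over the components of the complement of $\PP$ in the special fibre. Let $G$ be a linear algebraic
group over $F$. Suppose that $\xi_P \in H^1(F_P,G)$, $P \in \PP$, and $\xi_U \in H^1(F_U,G)$ have the same image in $H^1(F_\wp,G)$ whenever $\wp$ is a branch at $P$ on the
closure of $U$. Then all these classes come from one class in $H^1(F,G)$.
\end{theorem}

\begin{theorem}
\label{kato}
i) (\cite[Proposition 5.2]{Kato}) An element of $H^3(F)$ which is unramified at all codimension one points of $\XX$ is zero.\\
ii) (\cite[Theorem 5.2]{Saito}) For a closed point $P$ of $\XX$, the sequence
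$$0 \to H^3(F_P) \to \bigoplus_{\mathfrak p} \Br'(\kappa(\mathfrak p)) \to \Q/\Z$$
is exact. Here $\mathfrak p$ runs over the height one primes of $\hat R_P$, and the last map is the sum of the invariant maps of the
local fields $\kappa(\mathfrak p)$.
\end{theorem}

\begin{theorem}
\label{known}
Let $G$ be a tame absolutely simple simply connected group over $F$.\\
i) (\cite[Theorem 1.1]{PS24}) If $G$ is classical, then $R_G$ is injective on $H^1(F,G)$.\\
ii) (\cite[\S 5]{CTPS}) If $G$ is split, then $R_G$ has trivial kernel on $H^1(F,G)$.
\end{theorem}

\begin{theorem} (\cite{GP})
\label{flags}
Let $G$ be a semisimple group over $F$ such that $p$ does not divide the order of the automorphism group of its absolute root system.
A twisted flag variety of $G$ which has a point over $F_\nu$ for all $\nu \in \Omega$ has a point over $F$.
\end{theorem}

\section{Reduction to finite subgroups}
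\label{finite}

The argument of this section is due to Chernousov, Gille and Reichstein (\cite{CGR}). We give it in order to keep track of the finite groups
which occur. Let $E$ be a field of characteristic zero.

\begin{lemma}
\label{torus}
Let $N$ be an algebraic group over $E$ whose identity component is a torus $T$. Let $S \subset N$ be a finite subgroup with $N = TS$ and
$S \cap T = T[m]$. Let $Y$ be an $N$-torsor such that the twisted torus ${}^YT$ is split by an extension of degree dividing $r$.
Then $Y$ admits a reduction to $T[mr]S$.
\end{lemma}

\begin{proof}
The variety $Y/S$ is a torsor under $T' = {}^YT/{}^YT[m]$. Since $r$ kills $H^1(E,T')$, the induced torsor under $T'/T'[r]$ is trivial.
This torsor is $Y/(T[mr]S)$, and a rational point of it is the required reduction.
\end{proof}

Let $\Phi$ be an irreducible root system and $r = |\Aut(\Phi)|$. Let $G_0$ be the pinned simply connected Chevalley group of type $\Phi$
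over $\Z[1/r]$, with maximal torus $T_0$. Let $T_0^{ad}$ be the image of $T_0$ in the adjoint group and $\Gamma_0$ the group of pinned automorphisms.
Let $\tilde W \subset G_0$ be the Tits group. It is an extension of the Weyl group by $T_0[2]$ and is stable under $\Gamma_0$. For even $m$, let
$$S_m = T_0[m]\,\tilde W \subset G_0,$$
and let $\Sigma_m \subset \Aut(G_0)$ be generated by $T_0^{ad}[m]$, the image of $\tilde W$ and $\Gamma_0$. For $w$ in the Weyl group,
$1-w$ maps coweights into the coroot lattice. Hence $\Sigma_m$ normalizes $S_{m'}$ for every multiple $m'$ of $m$.

\begin{prop}
\label{reduction}
Let $G$ be a simply connected group of type $\Phi$ over $E$. Then $G$ is the twist of $G_0$ by a $\Sigma_{2r}$-torsor $\sigma$.
If $S \subset G$ is the twist of $S_{2r^2}$ by $\sigma$, then $H^1(E',S) \to H^1(E',G)$ is onto for every field extension $E'/E$.
\end{prop}

\begin{proof}
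Since $G$ has a maximal torus over $E$, the $\Aut(G_0)$-torsor defining $G$ reduces to the normalizer of $T_0^{ad}$ in $\Aut(G_0)$.
The Galois group acts on the characters of any maximal torus through $\Aut(\Phi)$. Hence (\ref{torus}), applied to the subgroup $\Sigma_2$, gives
$\sigma$. Let $T \subset G$ be the twist of $T_0$ by $\sigma$. For the same reason, every $G$-torsor over $E'$ reduces to the normalizer of $T$.
Now apply (\ref{torus}) to the twist of $S_{2r}$ by $\sigma$.
\end{proof}

\begin{cor}
\label{subgroup}
A tame group $G$ over $E$ has a finite subgroup $S$ of order coprime to $p$ such that\\
i) $H^1(E',S) \to H^1(E',G)$ is onto for every field extension $E'/E$,\\
ii) for some $m$ coprime to $p$, $S$ becomes constant over a Galois extension of $E(\mu_m)$ of degree coprime to $p$.
\end{cor}

\begin{proof}
If $p$ does not divide $r$, take $S$ as in (\ref{reduction}) and $m = 2r^2$. If $G = SL_1(A)$ with $\deg(A)$ coprime to $p$, take
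$S = \mu_{\deg(A)}$.
\end{proof}

By restriction and corestriction, the order of $S$ kills all Rost invariants of $G$-torsors. In particular they belong to $H^3(E)$.

\section{Two dimensional complete local rings}
\label{twodim}

Let $P$ be a closed point of $\XX$ and $s,t$ a regular system of parameters at $P$. Suppose that $\pi = us^at^b$ with $u \in \hat R_P$ a unit,
$a \geq 0$ and $b \geq 1$. Let $B = \hat R_P[1/st]$, $\wp = (t)$ and $L = F_\wp$.

\begin{lemma}
\label{one-branch}
Let $\gamma \in H^3(F_P)$ be unramified at all height one primes other than $(s)$ and $(t)$. If $\gamma_L = 0$, then $\gamma = 0$.
\end{lemma}

\begin{proof}
The only possible nonzero residue of $\gamma$ is at $(s)$. By (\ref{kato}(ii)) its invariant is zero. Hence all the residues vanish and $\gamma = 0$.
\end{proof}

Let $B_\infty$ be generated over $B$, in an algebraic closure of $L$, by the $i$-th roots of $1$, $s$ and $t$ for all $i$ coprime to $p$.
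Let $L_\infty = LB_\infty$. Then $B_\infty/B$ and $L_\infty/L$ have the same Galois group $\Lambda$. It is an extension of the absolute Galois
group of $\kappa(P)$ by $\prod_{\ell \neq p}\Z_\ell(1)^2$. The field $L$ is henselian for a valuation of rank two with residue field $\kappa(P)$, and $L_\infty$
is its maximal tame extension. Thus the absolute Galois group of $L_\infty$ is a pro-$p$ group. In particular, if $S$ is a finite group scheme over $L$
of order coprime to $p$ which is constant over $L_\infty$, then
\begin{equation}
\label{inflation}
H^1(L,S) = H^1(\Lambda,S(L_\infty)).
\end{equation}

\begin{prop}
\label{extension}
Let $G$ be a tame group over $F$ and $S \subset G$ as in (\ref{subgroup}). Suppose that $G$ extends to a semisimple group scheme over $B$ and $S$ to a
finite \'etale subgroup scheme. Then $H^1(B,G) \to H^1(L,G)$ is onto.
\end{prop}

\begin{proof}
By (\ref{subgroup}(ii)) and Abhyankar's lemma, $S$ is constant over $B_\infty$. Every class in $H^1(L,G)$ comes from $H^1(L,S)$, and hence,
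by (\ref{inflation}), from $H^1(\Lambda,S(B_\infty)) \subset H^1(B,S)$.
\end{proof}

For unitary groups the next proposition is proved directly in \cite{PS24}. We deduce it for all classical types from the global theorem.

\begin{prop}
\label{local-classical}
Let $G$ be a tame classical group over $L$. Then $R_G$ is injective on $H^1(L,G)$.
\end{prop}

\begin{proof}
By (R1), it is enough to show that the kernel is trivial for every such $G$. For $G = SL_1(A)$ with $\deg(A)$ coprime to $p$, this is
\cite[Theorem 4.12]{PPS}. Suppose that $p$ does not divide $r = |\Aut(\Phi)|$. Let $\xi \in H^1(L,G)$ with $R_G(\xi) = 0$.

Write $\gcd(a,b) = jq$ with $j$ coprime to $p$ and $q$ a power of $p$. Let $w = s^{a/jq}t^{b/jq}$, and choose a Laurent monomial $x$ in $s,t$ such that $w$ and $x$
generate the group of all Laurent monomials. Let $K_0 \subset F_P$ be the unramified extension of $K$ with residue field $\kappa(P)$.
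By Hensel's lemma, $u = \zeta u_1^j$ with $\zeta \in K_0$ a root of unity and $u_1 \in \hat R_P$ congruent to $1$ modulo the maximal ideal.
Let $\pi_1 = u_1w^q$ and $K_1 = K_0(\pi_1)$. Since $\pi_1^j = \pi/\zeta$, $K_1$ is a $p$-adic field with parameter $\pi_1$ and residue field $\kappa(P)$.
The values of $\pi_1$ and $x$ under the rank two valuation are independent. Hence $x$ is transcendental over $K_1$.

Let $C = K_1[x,x^{-1}] \subset L$. Let $C_\infty$ be generated over $C$ by the $i$-th roots of $1$, $\pi_1$ and $x$ for all $i$ coprime to $p$.
Since $u_1$ is an $i$-th power for all such $i$ and $q$ is a power of $p$, we have $LC_\infty = L_\infty$, and restriction identifies $\Lambda$ with the Galois
group of $C_\infty/C$. By (\ref{reduction}), $G$ is given by a $\Sigma_{2r}$-torsor $\sigma$, and $\xi$ by a torsor under the twist of $S_{2r^2}$ by $\sigma$.
By (\ref{inflation}), both torsors descend to $C$. Thus there exist a semisimple simply connected group scheme $G_1$ over $C$ and
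$\xi_1 \in H^1(C,G_1)$ which give $G$ and $\xi$ over $L$.

Let $\gamma = R_{G_1}(\xi_1) \in H^3(K_1(x))$. By (R4), $\gamma$ is unramified at all maximal ideals of $C$. Choose $\beta \in \Br'(K_1)$ such that
$\gamma - \beta\cdot(x)$ is unramified at $x = 0$. This difference is unramified on the affine line, and hence comes from $H^3(K_1) = 0$.
Write $\beta = \chi\cdot(\pi_1)$ with $\chi$ an unramified character of $K_1$ of order coprime to $p$. Since $\chi\cdot(-1) = 0$, we have
$$0 = R_G(\xi) = \gamma_L = \chi\cdot(\pi_1)\cdot(x) = \pm q\,\chi\cdot(s)\cdot(t) \in H^3(L).$$
Taking residues at $t$ and then at $s$, we get $\chi = 0$. Hence $\gamma = 0$. By (\ref{known}(i)), $\xi_1$ is trivial over $K_1(x)$.
Therefore $\xi$ is trivial.
\end{proof}

\section{Split groups over complete discretely valued fields}
\label{complete}

Let $L$ be a complete discretely valued field of characteristic zero with valuation ring $O$ and parameter $t$. Suppose that the residue field $k$ is a
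$p$-adic field, or a local or global field of characteristic $p$. Let $G$ be a split simple simply connected group such that $p$ does not divide the order
of its Weyl group. We compute $H^1(L,G)$. Bruhat-Tits theory was applied to the Rost invariant in \cite{Gille} and \cite[\S 5]{CTPS}, and the answer
has the same shape as the classification of commuting triples in compact Lie groups in \cite{BFM}.

We recall that if $H$ is a semisimple group over $k$ with fundamental group $\mu$, then the connecting map
\begin{equation}
\label{kneser}
H^1(k,H) \to H^2(k,\mu)
\end{equation}
is bijective (\cite{Kneser}, \cite{BT}, \cite{Harder}; cf. \cite[\S 5]{GA}).

Let $T$ be a split maximal torus of $G$. Let $\alpha_i$, $i \in \tilde\Delta$, be the simple roots together with the lowest root $\alpha_0$.
Let $a_i$ be the positive integers with $a_0 = 1$ and $\sum a_i\alpha_i^\vee = 0$. Write $d = d(G)$.
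The following two facts are read from the extended Dynkin diagrams.
\begin{itemize}
\item[(D1)] The set of the integers $a_i$ is $\{1,\dots,d\}$.
\item[(D2)] For $2 \leq n \leq d$ there is a node $i$ with $a_i = n$ such that the component of $\alpha_0$ in $\tilde\Delta \setminus \{i\}$ is a chain of $n-1$ long roots,
with the labels $1,2,\dots,n-1$ in this order.
\end{itemize}

For a nonempty subset $I$ of $\tilde\Delta$, let $\GG_I$ be the parahoric group scheme over $O$ attached to the face of the standard alcove with
vertex set $I$. The reductive quotient of its special fibre is the split group $M_I$ with maximal torus $T$ and simple roots $\alpha_j$, $j \notin I$.
The unipotent radical of the special fibre has a filtration whose quotients are linear representations of $M_I$. This and Hensel's lemma give
$H^1(O,\GG_I) = H^1(k,M_I)$. Hence we have a map
$$\theta_I : H^1(k,M_I) \to H^1(L,G).$$
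If $I \subset I'$, then $\GG_{I'}$ maps to $\GG_I$, and its image in $M_I$ is a parabolic subgroup with Levi subgroup $M_{I'}$. Thus $\theta_{I'}$ is the composite of
$\theta_I$ with $H^1(k,M_{I'}) \to H^1(k,M_I)$.

\begin{lemma} (cf. \cite{BT})
\label{bt}
Every element of $H^1(L,G)$ is in the image of some $\theta_I$.
\end{lemma}

\begin{proof}
The maximal unramified extension of $L$ has $\ell$-cohomological dimension at most $1$ for all $\ell \neq p$. By the assumption on $p$, every $G$-torsor
is trivial over it (\cite[\S 4.4]{Serre}). Hence the given class is represented by a cocycle with values in $G(L')$ for a finite unramified Galois extension $L'/L$.
The action of the Galois group on the building of $G(L')$, twisted by this cocycle, has a fixed point. The untwisted action fixes the standard alcove, and
every facet is conjugate under $G(L')$ to a face of that alcove. Hence some equivalent cocycle takes values in the stabilizer of a face, with vertex set $I$ say. Since $G$ is
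simply connected, this stabilizer is $\GG_I(O')$, where $O'$ is the valuation ring of $L'$.
\end{proof}

The map $\Z^{\tilde\Delta} \to X_*(T)$, $e_i \mapsto \alpha_i^\vee$, is onto and its kernel is generated by $\sum a_ie_i$. Let $\tilde M_I$ be the split reductive group
with cocharacter lattice $\Z^{\tilde\Delta}$, simple coroots $e_j$ and simple roots the pull backs of the $\alpha_j$, $j \notin I$. We get a central extension
$$1 \to \G_m \to \tilde M_I \to M_I \to 1$$
and a connecting map $\delta_I : H^1(k,M_I) \to \Br(k)$. These maps are compatible with the inclusions $M_{I'} \subset M_I$.

\begin{lemma}
\label{delta}
Let $g = \gcd\{a_i \mid i \in I\}$. Then $\delta_I$ is a bijection of $H^1(k,M_I)$ onto the $g$-torsion subgroup of $\Br(k)$.
\end{lemma}

\begin{proof}
The derived group of $\tilde M_I$ is simply connected and the quotient is $\G_m^I$. The same holds for the inner twists of $\tilde M_I$. By (\ref{kneser}) they all
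have trivial $H^1$, and hence $\delta_I$ is injective. The central $\G_m$ maps to $\G_m^I$ by the exponents $a_i$, $i \in I$. Hence $g$ kills the image of $\delta_I$,
and the fundamental group of the derived group of $M_I$ is $\mu_g \subset \G_m$. The surjectivity follows from (\ref{kneser}) for this derived group.
\end{proof}

Let $\BB(k)$ be the set of elements of $\Br(k)$ of order at most $d$. By the assumption on $p$, it is contained in $\Br'(k)$.
For $\beta \in \BB(k)$ of order $n$, let $I_n$ be the set of nodes $i$ such that $n$ divides $a_i$. It is nonempty by (D1). Define
$$\theta : \BB(k) \to H^1(L,G), \qquad \theta(\beta) = \theta_{I_n}(\delta_{I_n}^{-1}(\beta)).$$

\begin{lemma}
\label{theta}
We have $\theta_I = \theta\delta_I$ for all $I$. The map $\theta$ is onto, takes $0$ to the trivial class and commutes with extensions $L'/L$ of ramification index one,
where $L'$ satisfies the same assumptions as $L$.
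\end{lemma}

\begin{proof}
Let $\eta \in H^1(k,M_I)$ and let $n$ be the order of $\beta = \delta_I(\eta)$. By (\ref{delta}), $I \subset I_n$ and $\eta$ is the image of $\delta_{I_n}^{-1}(\beta)$.
Hence $\theta_I(\eta) = \theta(\beta)$. The remaining assertions follow from this and (\ref{bt}), since $\theta_I$ and $\delta_I$ preserve base points and commute with such extensions.
\end{proof}

\begin{lemma}
\label{realize}
For every $\beta \in \BB(k)$ there exists $\xi \in H^1(L,G)$ with $\partial R_G(\xi) = \beta$.
\end{lemma}

\begin{proof}
We may assume that the order $n$ of $\beta$ is at least $2$. Let $i$ be as in (D2). Let $H \subset G$ be the split semisimple subgroup scheme over $O$ with maximal torus $T$
and simple roots $\alpha_j$, $j \neq i$. Its fundamental group is $\mu_n$, embedded in the simply connected cover by
$\zeta \mapsto \prod_{j \neq i}\alpha_j^\vee(\zeta^{a_j})$. By (D2), this cover has a factor $SL_n$ generated by long roots, and the component of $\zeta$ in this factor is the
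scalar matrix $\zeta$.

By (\ref{kneser}) and Hensel's lemma, there is an $H$-torsor $\eta$ over $O$ whose class in $H^2(k,\mu_n)$ is $\beta$. The twist of the factor $SL_n$ by $\eta$ is $SL_1(A)$, where $A$ is an
Azumaya algebra over $O$ whose reduction has the class $\pm\beta$. By (R4) and (\ref{residue}), $R_G(\eta) = 0$. Let $\xi$ be the image of $t^{\pm 1}$ under
$$H^1(L,SL_1(A)) \to H^1(L,{}^\eta G) \simeq H^1(L,G).$$
By (R1), (R2) and (R3), $R_G(\xi) = \pm[A]\cdot(t)$. For one choice of the exponent, its residue is $\beta$.
\end{proof}

\begin{theorem}
\label{local-split}
The Rost invariant is a bijection of $H^1(L,G)$ onto the set of elements of $H^3(L)$ of order at most $d(G)$.
\end{theorem}

\begin{proof}
Let $\beta \in \BB(k)$ have order $n$. Since period and index agree over $k$, $\beta$ is split by a separable extension of degree $n$. By (\ref{theta}), $\theta(\beta)$ is split by the
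corresponding unramified extension of $L$. Hence $n$ kills $R_G(\theta(\beta))$, and $\phi = \partial R_G\theta$ maps $\BB(k)$ to itself. By (\ref{theta}) and (\ref{realize}),
$\phi$ is onto. Since $\theta$ is onto and $\partial$ is an isomorphism, it remains to show that $\phi$ is injective.

Suppose $k$ is a local field. Then $\BB(k)$ is finite and hence $\phi$ is injective.

Suppose $k$ is a global field. For each place $w$ of $k$, choose a complete discretely valued extension of $L$ of ramification index one with residue field $k_w$.
The map $\phi$ commutes with these extensions. If $\phi(\beta) = \phi(\beta')$, then, by the local case, $\beta$ and $\beta'$ agree over every $k_w$. Hence $\beta = \beta'$.
\end{proof}

\section{A local-global principle}
\label{lgp}

\begin{prop}
\label{gluing}
Let $G$ be a tame absolutely simple simply connected group over $F$. Suppose that $R_G$ is injective on $H^1(F_\wp,G)$ for every branch $\wp$ of every regular
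model whose reduced special fibre has strict normal crossings. Let $\alpha \in H^3(F)$. If $\alpha$ is the Rost invariant of a $G$-torsor over $F_\nu$ for all $\nu \in \Omega$, then
$\alpha$ is the Rost invariant of a $G$-torsor over $F$.
\end{prop}

\begin{proof}
Let $S \subset G$ be as in (\ref{subgroup}). By resolution of singularities for surfaces, there exist a regular projective model $\XX$ and a strict normal crossings
divisor $D$ containing the support of the special fibre with the following properties. On $\XX \setminus D$, the group $G$ extends to a semisimple group scheme, $S$ extends to a
finite \'etale subgroup scheme and $\alpha$ is unramified.

Let $\eta$ be the generic point of a component of the special fibre. By the assumption and (\ref{subgroup}), there is an $S$-torsor over $F_\eta$ whose image
$\xi_\eta \in H^1(F_\eta,G)$ has Rost invariant $\alpha$. A henselian discretely valued field and its completion have the same finite \'etale covers.
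Hence this $S$-torsor is defined over $\hat R_U[1/\pi]$ for a sufficiently small affine neighbourhood $U$ of $\eta$ in the special fibre. We assume that $U$ meets no other component of $D$.
Let $\xi_U \in H^1(\hat R_U[1/\pi],G)$ be the resulting class. Let $\PP$ be the finite set of points of the special fibre which are in none of the sets $U$.

Let $P \in \PP$. Choose a regular system of parameters $s,t$ at $P$ such that $\wp = (t)$ is a branch and $D$ is contained in the locus $st = 0$ near $P$.
Let $\eta$ be the generic point of the component on which $\wp$ lies. By (\ref{extension}), there exists $\xi_P \in H^1(\hat R_P[1/st],G)$ which agrees with $\xi_\eta$ over $F_\wp$.
By (R4), the class $R_G(\xi_P) - \alpha \in H^3(F_P)$ is unramified away from $(s)$ and $(t)$. It vanishes over $F_\wp$. Hence, by (\ref{one-branch}),
$$R_G(\xi_P) = \alpha \in H^3(F_P).$$
Suppose that $\wp' = (s)$ is also a branch, lying on the component with generic point $\eta'$. Then $\xi_P$ and $\xi_{\eta'}$ have the same Rost invariant over $F_{\wp'}$. By the
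injectivity assumption, they agree over $F_{\wp'}$.

Thus the classes $\xi_U$ and $\xi_P$ agree over all the branches. By (\ref{patching}), they come from some $\xi \in H^1(F,G)$. Let $\gamma = R_G(\xi) - \alpha$.
By construction $\gamma$ vanishes over every $F_\eta$ and over $F_P$ for $P \in \PP$. Let $Q$ be a closed point of some $U$. Over $F_Q$, the class $\xi$ comes from
$\hat R_Q[1/\pi]$. Hence $\gamma$ is unramified at all height one primes of $\hat R_Q$ other than the branch at $Q$. Since $\gamma$ vanishes over $F_\eta$,
it vanishes over $F_Q$ by (\ref{one-branch}).

Let $x$ be a closed point of $X$ and $Q$ the point where its closure meets the special fibre. This closure is finite over $R$. Hence $x$ defines a height one prime of $\hat R_Q$
with the same residue field and the same parameter. Since $\gamma$ vanishes over $F_Q$, it is unramified at $x$. Thus $\gamma$ is unramified at every codimension one point of $\XX$,
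and $\gamma = 0$ by (\ref{kato}(i)).
\end{proof}

\begin{theorem}
\label{main}
Let $G$ be a tame absolutely simple simply connected group over $F$ which is classical or strongly inner. Then $\alpha \in H^3(F)$ is the Rost invariant of a
$G$-torsor over $F$ if and only if $\alpha$ is the Rost invariant of a $G$-torsor over $F_\nu$ for all $\nu \in \Omega$.
\end{theorem}

\begin{proof}
The necessity is clear. If $G$ is classical, the injectivity assumption of (\ref{gluing}) holds by (\ref{local-classical}). Suppose that $G$ is strongly inner and
not classical. Then $p$ does not divide the order of the Weyl group, and the assumption holds by (\ref{local-split}) and (R1).
\end{proof}

\begin{cor}
\label{bijection}
Let $G$ be a tame classical group over $F$. Then $R_G$ is a bijection of $H^1(F,G)$ onto
$$\{\alpha \in H^3(F) \mid \alpha_{F_\nu} \in R_G(H^1(F_\nu,G)) \text{ for all } \nu \in \Omega\}.$$
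\end{cor}

\begin{proof}
This follows from (\ref{main}) and (\ref{known}(i)).
\end{proof}

\begin{cor}
\label{divisibility}
Let $\beta \in \Br'(F)$ and $\alpha \in H^3(F)$. Suppose that for every $\nu \in \Omega$ there exists $g_\nu \in F_\nu^*$ with $\alpha = \beta\cdot(g_\nu)$ over $F_\nu$.
Then $\alpha = \beta\cdot(g)$ for some $g \in F^*$.
\end{cor}

\begin{proof}
Apply (\ref{main}) and (R3) to $SL_1(A)$, where $A$ is the division algebra in the class $\beta$.
\end{proof}

\section{Symbols in degree three}
\label{sec-symbols}

\begin{theorem}
\label{symbols}
Let $n$ be coprime to $p$ and $\alpha \in H^3(F,\mu_n^{\otimes 2})$. Then $\alpha = \chi\cdot(f)\cdot(g)$ for some $\chi \in H^1(F,\Z/n\Z)$ and $f,g \in F^*$.
\end{theorem}

\begin{proof}
Choose a regular projective model $\XX$ and a strict normal crossings divisor $D$ which contains the support of the special fibre and the ramification locus of $\alpha$.
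Let $\PP$ be a finite set of closed points of $D$ which contains the singular points of $D$ and meets every component. Let $C$ be the semilocal ring of $\XX$ at $\PP$.
Since $C$ is factorial, there exists $f \in C$ whose divisor on ${\rm Spec}(C)$ is $D$.

There is an exact sequence $1 \to \Z/n\Z \to T_1 \to T_2 \to 1$ over $R$, with $T_1$ a torus and $T_2$ a quasitrivial torus (\cite[\S 1]{CTS}). By Lang's theorem,
$T_2(\kappa(P)) \to H^1(\kappa(P),\Z/n\Z)$ is onto for all $P \in \PP$. Since $C$ is semilocal, $T_2(C) \to \prod_{P \in \PP}T_2(\kappa(P))$ is onto. Hence there exists
$\chi \in H^1(C,\Z/n\Z)$ which has order $n$ over $\kappa(P)$ for every $P \in \PP$. By (\ref{divisibility}), it is enough to show that $\chi\cdot(f)$ divides $\alpha$ over $F_\nu$ for all $\nu \in \Omega$.
Let $x$ be the centre of $\nu$ on $\XX$.

Suppose $x$ has codimension one. If $x \notin D$, then $\alpha_{F_\nu} = 0$ by (\ref{residue}). Suppose $x \in D$. By (\ref{kato}(ii)), the local invariants of $\partial(\alpha) \in \Br(\kappa(x))$ vanish at the points
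outside $\PP$. At the points of $\PP$, the reduction $\bar\chi$ of $\chi$ has local degree $n$. Hence, by class field theory, the cyclic extension given by $\bar\chi$ splits $\partial(\alpha)$. Thus
$\partial(\alpha) = \bar\chi\cdot(\bar g)$ for a unit $g \in F_\nu$. Since $f$ is a parameter at $\nu$, we get $\alpha = \chi\cdot(f)\cdot(g^{\pm 1})$ over $F_\nu$ by (\ref{residue}).

Suppose $x = P$ is a closed point. Then $F_P \subset F_\nu$. If $P$ is not a singular point of $D$, then $\alpha$ vanishes over $F_P$ by (\ref{kato}(ii)).
Suppose $P$ is a singular point of $D$. Then $f = ust$, where $u$ is a unit and $s,t$ is a regular system of parameters at $P$. Since $\Br(\hat R_P) = 0$, we have
$\chi\cdot(u) = \chi\cdot(-1) = 0$ over $F_P$. Hence $\chi\cdot(f)\cdot(t) = \chi\cdot(s)\cdot(t)$. The residue of this class at $(t)$ generates the $n$-torsion of the Brauer group
of the residue field. Hence $\alpha - \chi\cdot(f)\cdot(t^j)$ is unramified away from $(s)$ for some $j$. By (\ref{kato}(ii)), it vanishes over $F_P$.
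\end{proof}

\section{Splitting fields and Tits indices}
\label{sec-split}

In this section $G$ is a split simple simply connected group, and $p$ does not divide the order of the automorphism group of its root system.

\begin{theorem}
\label{image-split}
The image of $R_G : H^1(F,G) \to H^3(F)$ is the set of classes $\alpha$ with $m(\alpha) \leq d(G)$.
\end{theorem}

\begin{proof}
This follows from (\ref{main}) and (\ref{local-split}).
\end{proof}

\begin{lemma}
\label{disjoint}
Let $e > 1$ be coprime to $p$. There exists $\alpha \in H^3(F)$ of order $e$ such that $m(\alpha)$ is the largest prime power dividing $e$.
\end{lemma}

\begin{proof}
Fix a regular projective model $\XX$. For the primes $\ell$ dividing $e$, choose closed points $y_\ell$ of $X$ which specialize to distinct closed points $P_\ell$ of $\XX$.
Let $h_\ell \in F$ be a nonconstant function whose only pole on $X$ is $y_\ell$. Let $f_\ell = 1 + \pi^Nh_\ell$. For large $N$, $f_\ell$ is regular and takes the value $1$ at every point of
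the special fibre other than $P_\ell$. Hence $f_\ell$ is an $i$-th power in $F_\nu$ for all $i$ coprime to $p$, unless the centre of $\nu$ is $P_\ell$ or a closed point of $X$ specializing to $P_\ell$.

Let $\beta \in \Br(K)$ be $\ell$-primary. The residue of $\beta\cdot(f_\ell)$ at $y_\ell$ has invariant equal to a fixed nonzero multiple of the invariant of $\beta$.
Hence the classes $\beta\cdot(f_\ell)$ have unbounded order. Choose such a class $\alpha_\ell$ whose order is the largest power of $\ell$ dividing $e$. Then $\alpha = \sum\alpha_\ell$ has order $e$.
For each $\nu \in \Omega$, at most one $\alpha_\ell$ is nonzero over $F_\nu$. By (\ref{kato}(i)), each $\alpha_\ell$ keeps its order over some $F_\nu$. Hence $\alpha$ has the required property.
\end{proof}

\begin{theorem}
\label{degree}
Let $\xi \in H^1(F,G)$ and let $e$ be the order of $R_G(\xi)$. Then $\xi$ is split by a cyclic extension of degree $e$, and $e$ divides the degree of every finite extension which splits $\xi$.
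The integers $e$ which occur are the divisors of ${\rm lcm}(1,\dots,d(G))$.
\end{theorem}

\begin{proof}
By (\ref{symbols}), $R_G(\xi) = \chi\cdot(f)\cdot(g)$ with $\chi \in H^1(F,\Z/e\Z)$. The character $\chi$ must have order $e$. Let $F'/F$ be the cyclic extension given by $\chi$.
Then $R_G(\xi)$ vanishes over $F'$, and hence $\xi$ is trivial over $F'$ by (\ref{known}(ii)). The second assertion follows by restriction and corestriction.

By (\ref{kato}(i)), $e$ is the least common multiple of the local orders of $R_G(\xi)$, and these are at most $d(G)$ by (\ref{local-split}). Conversely, every prime power dividing
${\rm lcm}(1,\dots,d(G))$ is at most $d(G)$. Hence every divisor of this number occurs by (\ref{disjoint}) and (\ref{image-split}).
\end{proof}

Let $J$ be a set of simple roots of $G$ and $P_J$ the standard parabolic subgroup whose Levi subgroup has the simple roots $J$. Let $G_J$ be the derived group of this Levi subgroup.
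It is split and simply connected, and at most one of its simple factors is not of type $A$ or $C$. If there is such a factor $G'$, then it contains a long root subgroup of $G$, and we set
$d(J) = d(G')$. Otherwise we set $d(J) = 1$.

\begin{theorem}
\label{index}
Let $\xi \in H^1(F,G)$ and $\alpha = R_G(\xi)$. The twisted group ${}^\xi G$ has a parabolic subgroup over $F$ of the same type as $P_J$ if and only if $m(\alpha) \leq d(J)$.
\end{theorem}

\begin{proof}
Let $\nu \in \Omega$ and let $n$ be the order of $\alpha_{F_\nu}$. By (\ref{flags}), it is enough to show that ${}^\xi G$ has such a parabolic subgroup over $F_\nu$ if and only if $n \leq d(J)$.
The parabolic subgroup exists if and only if $\xi_{F_\nu}$ reduces to $P_J$. Since the quotient of the Levi subgroup by $G_J$ is a split torus, this holds if and only if $\xi_{F_\nu}$ reduces to $G_J$.

Split simply connected groups of type $A$ and $C$ have no nontrivial torsors. Hence, if $d(J) = 1$, the assertion follows from the injectivity in (\ref{local-split}).
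Suppose $d(J) > 1$ and let $G'$ be as above. Then $H^1(F_\nu,G_J) = H^1(F_\nu,G')$, and $G' \to G$ preserves Rost invariants by (R2).
If $\xi_{F_\nu}$ reduces to $G'$, then $n \leq d(G')$ by (\ref{local-split}) for $G'$. Conversely, if $n \leq d(G')$, then $\alpha_{F_\nu}$ is the Rost invariant of a $G'$-torsor by the same theorem.
The induced $G$-torsor is $\xi_{F_\nu}$, since $R_G$ is injective over $F_\nu$.
\end{proof}

\begin{cor}
\label{e8}
Suppose that $p > 7$. Let $H$ be a group of type $E_8$ over $F$ and $\alpha$ the Rost invariant of the corresponding torsor under the split group. Then $H$ is split by a cyclic extension of degree dividing $60$.
The anisotropic kernel of $H$ is trivial or of type $D_4$, $E_6$, $E_7$, $E_8$, according as $m(\alpha)$ is $1$, $2$, $3$, $4$ or at least $5$. All five cases occur over $F$, and there exists $H$
all of whose finite splitting fields have degree divisible by $60$.
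\end{cor}

\begin{proof}
The split group of type $E_8$ is its own automorphism group. Hence $H$ is split over a field if and only if the corresponding torsor is trivial there. The smallest sets $J$ with
$d(J) \geq 2$, $3$, $4$, $5$ are of type $D_4$, $E_6$, $E_7$, $E_8$ respectively. The corollary now follows from (\ref{image-split}), (\ref{disjoint}), (\ref{degree}) and (\ref{index}).
\end{proof}

\end{document}
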